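\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bL{{\mathbb L}}
\def\bP{{\mathbb P}}
\def\mD{{\mathcal D}}
\def\mS{{\mathcal S}}
\def\gl{{\mathfrak{gl}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Quasihomogeneous Hilbert schemes and knots]{Quasihomogeneous Hilbert schemes of points on the plane and knot homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integral cohomology rings of the irreducible components of the quasihomogeneous Hilbert schemes of points on the plane are exactly the nonzero state spaces in the Robert--Wagner categorification of the Alexander polynomial. We then show that the $\gl_0$ homology of an arbitrary knot is the weight graded cohomology of a pair of subvarieties in one such component, defined by the degrees of the generators of an ideal. Finally, we write the class of a component as a determinant, for all weights.
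\end{abstract}

\maketitle

\section{Introduction}

Let $(\C^2)^{[n]}$ be the Hilbert scheme of ideals of colength $n$ in $R=\C[x,y]$. Give the variables $x$ and $y$ coprime positive degrees $a$ and $b$. The ideals that are homogeneous for this grading form a smooth projective variety $(\C^2)^{[n]}_{a,b}$, the fixed locus of a one-dimensional torus.

The irreducible components of this variety were determined by Evain~\cite{Evain}. Their classes in the Grothendieck ring of varieties were found by Iarrobino and Yam\'eogo~\cite{IY} for $a=b=1$ and by Buryak~\cite{Buryak} for $a=1$. In these cases the class is a product of Gaussian binomial coefficients in $\bL=[\mathbb A^1]$. Buryak noticed that the pattern breaks down for other weights: one component of $(\C^2)^{[12]}_{2,3}$ has class $1+3\bL+\bL^2$. The sum of the classes of all the components was computed in~\cite{BF,BFN}.

Here we show that, for general weights, the individual components are the building blocks of a knot homology theory. This theory is the $\gl_0$ homology of Robert and Wagner~\cite{RW}. It was defined by a combinatorial evaluation formula, and it is the intermediate step in the spectral sequence from the triply graded homology to the knot Floer homology~\cite{RW,BPRW}. We realize it, for every knot, as the ordinary cohomology of a pair of subvarieties of a Hilbert scheme. Buryak's component turns out to be the variety that belongs to the figure-eight knot.

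Knots have been related to Hilbert schemes in two other ways. The conjecture of~\cite{ORS} concerns Hilbert schemes of singular curves and applies to algebraic links. The works~\cite{OR,GNR} use complexes of coherent sheaves, and there the number of points is the number of strands. Our method is closer to the constructions of the triply graded homology, or of its parts, from weight filtrations and chains of flags~\cite{WW,Trinh}. The varieties that we use are twisted versions of the brick and braid varieties of~\cite{Escobar,CGGS}.

\subsection{The components of $(\C^2)^{[n]}_{a,b}$}
We write $R_i$ and $I_i$ for the parts of degree $i$. For a sequence $H=(d_0,d_1,\ldots)$ with sum $n$, let $(\C^2)^{[n]}_{a,b}(H)$ be the variety of homogeneous ideals with $\dim R_i/I_i=d_i$ for all $i$. By~\cite{Evain}, the nonempty varieties of this form are the irreducible components of $(\C^2)^{[n]}_{a,b}$.

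\subsection{Webs and their state spaces}
Fix $m\ge2$. By a \emph{web} of level $m$ we mean a sequence $\Gamma=(S^0,\ldots,S^l)$ of subsets of $\{1,\ldots,m-1\}$ such that $m-1\in S^0=S^l$ and each $S^t$ arises from $S^{t-1}$ by adding one element (a \emph{split}) or by removing one element (a \emph{merge}).

A \emph{block} of $S^t$ is a pair $k<k'$ of consecutive elements of $S^t\cup\{0,m\}$, and its label is $k'-k$. We identify equal blocks of $S^{t-1}$ and $S^t$, and equal blocks of $S^l$ and $S^0$. The resulting classes are the \emph{edges} of $\Gamma$. They form a labelled trivalent graph winding around an annulus, called a vinyl graph in~\cite{RW}. The extreme block $(m-1,m)$ of $S^0$ carries the base point $\star$.

Attach $k$ variables to each edge with label $k$. Let $\mD(\Gamma)$ be the ring of integer polynomials that are symmetric in the variables of each edge, and let $x_\star$ be the variable at the base point.

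A \emph{coloring} is a collection of subsets $C^t_k\subset\{1,\ldots,m\}$, $k\in S^t\cup\{0,m\}$, increasing in $k$, such that $|C_k^t|=k$, $C^l_k=C^0_k$, and $C^t_k=C^{t-1}_k$ when both are defined. For $P\in\mD(\Gamma)$ we obtain $P(C)$ by substituting $\{z_i\mid i\in C^t_{k'}\setminus C^t_k\}$ for the variables of the block $(k,k')$ of $S^t$. A split at step $t$ that inserts $k$ into a block $(k',k'')$ gives the factor
$$
\prod_{i\in C^t_k\setminus C^t_{k'}}\ \prod_{j\in C^t_{k''}\setminus C^t_k}(z_j-z_i).
$$
Let $Q(C)$ be the product of these factors. The sum $\sum_C P(C)/Q(C)$ is a polynomial in $z_1,\ldots,z_m$. We denote its constant term by $\langle P\rangle$ and put
$$
\mS_0(\Gamma)=\mD(\Gamma)\big/\{P\mid\langle x_\star^{m-1}PP'\rangle=0\text{ for all }P'\in\mD(\Gamma)\}.
$$
This is the $\gl_0$ state space of~\cite{RW}. There it is presented as the image of the multiplication by $x_\star^{m-1}$ on the quotient of $\mD(\Gamma)$ by the radical of $\langle PP'\rangle$; see also~\cite{BPRW,Marino}. Its graded rank is the Alexander polynomial of the web, that is, its $U_q(\gl(1|1))$ invariant~\cite{RW}.

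\subsection{Cohomology of the components}

\begin{theorem}\label{theorem:webs}
\begin{enumerate}
\item For every component $(\C^2)^{[n]}_{a,b}(H)$ there is a web $\Gamma$ and a ring isomorphism, doubling the degrees,
$$
\mS_0(\Gamma)\cong H^*\bigl((\C^2)^{[n]}_{a,b}(H),\Z\bigr).
$$
Under this isomorphism $\langle x_\star^{m-1}P\rangle$ is the integral of $P$.
\item Every web $\Gamma=(S^0,\ldots,S^l)$ of level $m$ with $\mS_0(\Gamma)\neq0$ occurs in this way, for all coprime $a,b>2l+m$.
\end{enumerate}
\end{theorem}

Both constructions are explicit. As the components are smooth and projective, it follows that the pairing on $\mS_0(\Gamma)$ is unimodular and that $\mS_0(\Gamma)\otimes\Q$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations.

\subsection{Definition of the $\gl_0$ homology}\label{subsection:homology}
Let a knot $K$ be the closure of a braid $\beta=\sigma_{i_1}^{\epsilon_1}\cdots\sigma_{i_c}^{\epsilon_c}$ on $m\geq2$ strands, where $\epsilon_r=\pm1$. For $J\subset\{1,\ldots,c\}$ we define a web $\Gamma_J$. Start with $\{1,\ldots,m-1\}$ and, for each $r\notin J$ in increasing order, remove $i_r$ and then add it back. Thus the crossings in $J$ are smoothed and the others are made singular. Let $x^r_k$ be the variable of the $k$-th strand after the $r$-th crossing. For $r\notin J$ there are two maps:
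\begin{align*}
&\text{unzip}\colon\mS_0(\Gamma_J)\to\mS_0(\Gamma_{J\cup r}),&&\text{which identifies $x^r_k$ with $x^{r-1}_k$},\\
&\text{zip}\colon\mS_0(\Gamma_{J\cup r})\to\mS_0(\Gamma_J),&&\text{which multiplies by $x^r_{i_r+1}-x^{r-1}_{i_r}$}.
\end{align*}
Taking the unzip when $\epsilon_r=1$ and the zip when $\epsilon_r=-1$, we get a commutative cube. Let $J_\pm=\{r\in J\mid\epsilon_r=\pm1\}$. To an element of $\mS_0(\Gamma_J)$ of polynomial degree $d$ we assign the bidegree
$$
(h,p)=(|J_+|-|J_-|,\ d+|J_-|).
$$
Let $H^{h,p}_{\gl_0}(\beta)$ be the cohomology over $\Q$ of the total complex of the cube.

Robert and Wagner~\cite{RW} proved that, after an overall shift of the two gradings, $H_{\gl_0}(\beta)$ depends only on $K$. They also proved that $\sum(-1)^hq^p\dim H^{h,p}_{\gl_0}(\beta)$ is the Alexander polynomial $\Delta_K(q)$, up to a factor $\pm q^k$. The opposite convention for the signs of crossings replaces $K$ by its mirror image.

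\subsection{Knots and the Hilbert schemes}
We say that a homogeneous ideal $I$ has a generator of degree $g$ if $I_g\neq xI_{g-a}+yI_{g-b}$. The letter $W$ denotes the weight filtration. The following theorem is our main result.

\begin{theorem}\label{theorem:knots}
Let $\beta$ be as above and let $a,b>4c+m$ be coprime. There are a component $X=(\C^2)^{[n]}_{a,b}(H)$ of dimension $c-m+1$ and degrees $g_1,\ldots,g_c$ with the following properties. The sets
$$
D_r=\{I\in X\mid I\text{ has a generator of degree }g_r\}
$$
are smooth, possibly empty, divisors with simple normal crossings. If $D_\pm=\bigcup_{\epsilon_r=\pm1}D_r$, then
$$
H^{h,p}_{\gl_0}(\beta)\cong\gr^W_{2p}H^{h+2p}(X\setminus D_-,\,D_+\setminus D_-;\Q)
$$
for all $h$ and $p$, and the graded pieces of odd weight vanish.
\end{theorem}

\begin{corollary}\label{corollary:knots}
Let $X^\circ=X\setminus(D_+\cup D_-)$.
\begin{enumerate}
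\item If $\beta$ is positive, then $[X^\circ]=\Delta_K(\bL)$ up to a factor $\pm\bL^k$.
\item The total Betti number of the pair $(X\setminus D_-,D_+\setminus D_-)$ is at least the rank of the knot Floer homology $\widehat{HFK}(K)$ and at most the rank of the reduced triply graded homology of $K$.
\item Let $\beta^-=\sigma_{i_1}^{-1}\cdots\sigma_{i_c}^{-1}$. The cup product makes $H_{\gl_0}(\beta^-)$ a graded commutative algebra and $H_{\gl_0}(\beta)$ a module over it.
\end{enumerate}
\end{corollary}

The pair and the products are attached to a braid word. We do not claim that they are invariants of $K$.

\subsection{Classes of the components}
Let $G(p,r)$ be the Gaussian binomial coefficient $\binom{p+r}{p}$ in the variable $\bL$, with $G(p,r)=0$ if $p<0$ or $r<0$. Given $H$, put $e_i=\dim R_i-d_i$ for $i\ge0$, $e_i=0$ for $i<0$, and
$$
p_i=e_i-e_{i-b},\qquad r_i=e_{i-b}-e_{i-a-b}.
$$
Choose a positive multiple $N$ of $ab$ such that $d_i=0$ for $i\ge N-a-b$. Let $M=(M_{ij})_{0\le i,j<N}$ be the matrix with the entries
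$$
M_{ii}=G(p_i,r_i),\quad M_{i,i+a}=-G(p_i-1,r_i),\quad M_{i,i-b}=-\bL^{p_i}G(p_i,r_i-1),
$$
and with zeros elsewhere.

\begin{theorem}\label{theorem:class}
If $(\C^2)^{[n]}_{a,b}(H)$ is nonempty, then its class is $\det M$.
\end{theorem}

The combinatorial core of this formula is the encoding of partitions by Eulerian tours and oriented trees, which is due to Loehr and Warrington~\cite{LW}. We only combine it with the matrix-tree theorem. Theorem~\ref{theorem:webs} explains why oriented trees also compute the Alexander polynomials of webs~\cite{BW}.

\subsection{Organization of the paper}
Section~\ref{section:variety} attaches a smooth projective variety $X_\Gamma$ to a web, and Section~\ref{section:cohomology} computes its cohomology. In Section~\ref{section:hilbert} we show that the nonempty varieties $X_\Gamma$ are precisely the components of the quasihomogeneous Hilbert schemes, which gives Theorem~\ref{theorem:webs}. Theorems~\ref{theorem:knots} and~\ref{theorem:class} are proved in Sections~\ref{section:knots} and~\ref{section:class}.

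\section{The variety of a web}\label{section:variety}

In this section $\Gamma=(S^0,\ldots,S^l)$ is a web of level $m$. Let $V$ and $U$ be the spaces of forms of degrees $m-1$ and $m-2$ in two variables $u,v$, so that $\dim V=m$. Put $E=uU\subset V$ and let $\phi_0\colon E\to V$ be the multiplication by $v/u$.

For $S\subset\{1,\ldots,m-1\}$ let $\Fl_S$ be the variety of flags $(F_k)_{k\in S}$ in $V$ with $\dim F_k=k$. We set $F_0=0$ and $F_m=V$. A \emph{chain} is a sequence of flags $F^t\in\Fl_{S^t}$, $0\le t\le l$, such that $F^t_k=F^{t-1}_k$ for $k\in S^t\cap S^{t-1}$. Let $\widehat Z$ be the variety of chains. It is a tower of Grassmann bundles over $\Fl_{S^0}$, with one step for each split. Let $\tau$ be its relative dimension. We define
$$
X_\Gamma=\{F\in\widehat Z\mid F^0_{m-1}=E,\ F^l_k=\phi_0(F^0_k)\text{ for all }k\in S^0\}.
$$

Let $Z\subset\widehat Z$ be given by the single condition $F^0_{m-1}=E$. It is a tower of Grassmann bundles over a point. Consider the vector bundle over $Z$
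$$
\widetilde X=\{(F,\phi)\in Z\times\Hom(E,V)\mid\phi(F^0_k)\subset F^l_k\text{ for all }k\in S^0\}.
$$
Since $\phi_0$ is injective, $X_\Gamma$ is the fiber of $\widetilde X\to\Hom(E,V)$ over $\phi_0$. Let $\mathsf P\subset GL(V)$ be the group of operators that preserve $E$ and act trivially on $V/E$. It acts on $Z$, on $\Hom(E,V)$ by conjugation, and on $\widetilde X$.

\begin{lemma}\label{lemma:open}
The action map $\mathsf P\times X_\Gamma\to\widetilde X$ is an open embedding. Consequently, $X_\Gamma$ is either empty or a smooth irreducible projective variety of dimension $\tau-m+1$.
\end{lemma}
\begin{proof}
Suppose that $g\in\mathsf P$ fixes $\phi_0$. The vectors to which $\phi_0$ can be applied $m-1$ times form the line $\C u^{m-1}$. Hence $g$ multiplies $u^{m-1}$ by a scalar. Applying $\phi_0$ repeatedly, we see that $g$ multiplies every monomial by the same scalar, so $g=1$.

We have $\dim\mathsf P=m(m-1)=\dim\Hom(E,V)$. Therefore the orbit of $\phi_0$ is open and isomorphic to $\mathsf P$. Its preimage in $\widetilde X$ is the product of $\mathsf P$ and the scheme-theoretic fiber over $\phi_0$. Since $\widetilde X$ is smooth and irreducible, so is this fiber, unless it is empty.

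Finally, $\dim Z=\dim\Fl_{S^0}-(m-1)+\tau$, and the bundle $\widetilde X$ has rank $m(m-1)-\dim\Fl_{S^0}$. This gives the dimension.
\end{proof}

\section{Cohomology of $X_\Gamma$}\label{section:cohomology}

A block $(k,k')$ of $S^t$ defines the vector bundle $F^t_{k'}/F^t_k$ on $X_\Gamma$. Up to isomorphism it depends only on the edge. Indeed, $\phi_0$ identifies the bundles for $t=0$ and $t=l$, except for those of the block $(m-1,m)$, which are both trivial. Sending the variables of each edge to the Chern roots of its bundle, we obtain a ring homomorphism
$$
\kappa\colon\mD(\Gamma)\to H^*(X_\Gamma,\Z).
$$

\begin{lemma}\label{lemma:generation}
The map $\kappa$ is surjective, and $H^*(X_\Gamma,\Z)$ has no torsion.
\end{lemma}
\begin{proof}
We use the diagonal, as in~\cite{ES2}. Write $X=X_\Gamma$. The variety $\widetilde X$ is a vector bundle over a tower of Grassmann bundles. Hence its Chow ring $A^*(\widetilde X)$ is generated by the Chern classes of the bundles $F^t_{k'}/F^t_k$, and
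$$
A^*(\widetilde X\times X)=A^*(\widetilde X)\otimes A^*(X).
$$
The restriction from $\widetilde X\times X$ to the open subset $\mathsf P\times X\times X$ is surjective on Chow rings. So is the further restriction to $\{1\}\times X\times X$, because the projection is a retraction onto this subvariety.

It follows that the class of the diagonal in $X\times X$ has the form $\sum_i\alpha_i\times\alpha_i'$, where all $\alpha_i$ lie in the image of $\kappa$. Every $\gamma\in H^*(X,\Z)$ then satisfies
$$
\gamma=\sum_i\Bigl(\int_X\alpha'_i\gamma\Bigr)\alpha_i.
$$
Thus $\gamma$ lies in the image of $\kappa$, and $\gamma=0$ if it is a torsion class.
\end{proof}

In the next lemma we view $X_\Gamma$ as the general fiber of a map from a Lusztig variety~\cite{Lusztig} to a projective space. For Hessenberg varieties this map was studied by Abreu and Nigro~\cite{AN}.

\begin{lemma}\label{lemma:integral}
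For every $P\in\mD(\Gamma)$ we have $\int_{X_\Gamma}\kappa(P)=\langle x_\star^{m-1}P\rangle$.
\end{lemma}
\begin{proof}
For $g\in GL(V)$ put $Y=\{F\in\widehat Z\mid F^l=gF^0\}$. By Kleiman's theorem~\cite{Kleiman}, the map $(F^0,F^l)\colon\widehat Z\to\Fl_{S^0}\times\Fl_{S^0}$ is transversal to the graph of a general $g$. This property depends only on the conjugacy class of $g$. In the monomial basis, the extensions of $\phi_0$ to $V$ are the companion matrices, so they have arbitrary characteristic polynomials. We can therefore choose an invertible extension $g$ of $\phi_0$ that has distinct eigenvalues and satisfies the transversality condition. Then $Y$ is smooth and projective of pure dimension $\tau$, and the centralizer $T\cong(\C^*)^m$ of $g$ acts on it. The edges of $\Gamma$ define $T$-equivariant bundles on $Y$, so we can regard $P$ as a class on $Y$.

The fixed points of $T$ are the chains of coordinate flags, in an eigenbasis of $g$, with $F^l=F^0$. These are the colorings of $\Gamma$. At such a point the tangent character of $\widehat Z$ is that of $\Fl_{S^0}$ plus the characters of the spaces $\Hom(F^t_k/F^t_{k'},F^t_{k''}/F^t_k)$, one for each split. The normal character of $Y$ in $\widehat Z$ is the tangent character of $\Fl_{S^0}$. Hence the equivariant Euler class of the tangent space of $Y$ at a coloring $C$ is $Q(C)$. The localization formula gives
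\begin{equation}\label{equation:localization}
\int_Y P=\langle P\rangle\qquad\text{for all }P\in\mD(\Gamma).
\end{equation}

Consider the $T$-equivariant map $\pi\colon Y\to\bP(V^*)$, $F\mapsto F^0_{m-1}$. Its fiber over $E$ is $X_\Gamma$. The hyperplane $E$ contains no eigenvector of $g$, because $vf=\lambda uf$ forces $f=0$. So $E$ lies in the open $T$-orbit of $\bP(V^*)$, over which $\pi$ is a trivial fibration. The class of $X_\Gamma$ in $Y$ is thus the pullback of the class of a point, which is $c_1(V/F^0_{m-1})^{m-1}=x_\star^{m-1}$. It remains to apply~\eqref{equation:localization} to $x_\star^{m-1}P$.
\end{proof}

\begin{proposition}\label{proposition:ring}
The map $\kappa$ induces an isomorphism of rings $\mS_0(\Gamma)\cong H^*(X_\Gamma,\Z)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:generation} and Poincar\'e duality, $\kappa$ is surjective, and $\kappa(P)=0$ exactly when $\int\kappa(PP')=0$ for all $P'$. By Lemma~\ref{lemma:integral}, this condition defines the kernel of $\mD(\Gamma)\to\mS_0(\Gamma)$.
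\end{proof}

\section{Proof of Theorem \ref{theorem:webs}}\label{section:hilbert}

In view of Lemma~\ref{lemma:integral} and Proposition~\ref{proposition:ring}, the theorem follows from the two propositions of this section. From now on $u=x^b$ and $v=y^a$. Since $a$ and $b$ are coprime, the nonzero homogeneous parts of $R$ are
\begin{equation}\label{equation:parts}
R_{ia+jb+kab}=x^iy^j\,\C[u,v]_k,\qquad 0\le i<b,\quad0\le j<a,\quad k\ge0,
\end{equation}
where $\C[u,v]_k$ is the space of forms of degree $k$. Different triples $(i,j,k)$ give different degrees.

\subsection{From a Hilbert function to a web}

\begin{proposition}
Every component $(\C^2)^{[n]}_{a,b}(H)$ is isomorphic to $X_\Gamma$ for some web $\Gamma$.
\end{proposition}
\begin{proof}
Choose $m\ge2$ such that $d_i=0$ for $i\ge(m-2)ab$, and put $N=(m-1)ab$. Then $R_N=V$ and $R_{N-ab}=U$. To an ideal $I$ in the component we assign the array of subspaces
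$$
E_{ij}=x^iy^jI_{N-ia-jb}\subset V,\qquad i\ge0,\quad0\le j\le a.
$$
Their dimensions are determined by $H$. In particular, $E_{00}=V$, and $E_{i0}$ and $E_{0j}$ are hyperplanes for $1\le i\le b$ and $1\le j\le a$. The array has the following properties:
\begin{enumerate}
\item[(i)] $E_{ij}$ is weakly decreasing in $i$ and in $j$;
\item[(ii)] $E_{b0}=uU$, and $uE_{ia}=vE_{i+b,0}$ for all $i\ge0$.
\end{enumerate}

Conversely, take an array with the same dimensions that satisfies (i) and (ii). Then $E_{i0}=uU$ for $1\le i\le b$ and $E_{0j}=vU$ for $1\le j\le a$. From $vE_{i+b,0}\subset uE_{i0}$ we see by induction that $x^i$ divides all elements of $E_{i0}$. As $E_{ij}\subset E_{i0}\cap E_{0j}$, the monomial $x^iy^j$ divides all elements of $E_{ij}$. Put $I_{N-ia-jb}=x^{-i}y^{-j}E_{ij}$, and put $I_d=R_d$ for $d\ge N-ab$. These definitions are consistent, by (ii) and by the dimensions. Every $d<N-ab$ can be written as $N-ia-jb$ with $i\ge1$ and $1\le j\le a$. Thus (i) gives $xI_d\subset I_{d+a}$ and $yI_d\subset I_{d+b}$, so $I$ is an ideal. We have identified the component with the variety of arrays.

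Choose $L$ such that $E_{L0}=0$. Along a lattice path from $(0,0)$ to $(L,a)$ with steps $(1,0)$ and $(0,1)$ the spaces $E_{ij}$ decrease from $V$ to $0$. After deleting repetitions they form a flag, whose type depends only on $H$ and on the path. Move the path through $(L,0)$ to the path through $(0,a)$, crossing one unit square at a time and each square once. Every move removes one point from the path and then inserts another. The removal leaves the type of the flag unchanged or is a merge. The insertion leaves it unchanged or is a split. Let $S^0,\ldots,S^l$ be the successive types. By (ii) we have $m-1\in S^0=S^l$, so they form a web $\Gamma$.

An array satisfying (i) gives a chain of flags for $\Gamma$. Conversely, a given lattice point stays on the moving path during one interval of time, and throughout this interval a chain has one and the same subspace of the required dimension. We take it as $E_{ij}$. Every unit segment of the rectangle lies on one of the paths, so (i) holds. Under this bijection, (ii) becomes the condition $F^0_{m-1}=E$, $F^l_k=\phi_0(F^0_k)$. All our constructions are morphisms in both directions, and the proposition follows.
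\end{proof}

\subsection{From a web to a Hilbert function}

\begin{proposition}\label{proposition:realization}
Let $\Gamma=(S^0,\ldots,S^l)$ be a web of level $m$, and let $a,b>2l+m$ be coprime. Then $X_\Gamma\cong(\C^2)^{[n]}_{a,b}(H)$ for some $H$.
\end{proposition}
\begin{proof}
Let $s^t(r)$ be the $r$-th smallest element of $S^t$. We put $s^t(r)=0$ for $r\le0$ and $s^t(r)=m$ for $r>|S^t|$. For all $r$ we have
\begin{equation}\label{equation:interlacing}
\begin{aligned}
&s^{t+1}(r)\le s^t(r)\le s^{t+1}(r+1)&&\text{if step $t+1$ is a split},\\
&s^t(r)\le s^{t+1}(r)\le s^t(r+1)&&\text{if step $t+1$ is a merge}.
\end{aligned}
\end{equation}
In both lines the middle term equals one of the outer terms. Let $\nu_t$ be the number of splits among the first $t$ steps, so that $\nu_l=l/2$. Put
$$
\lambda(j)=\min\bigl(s^0(j-l),m-1\bigr),\qquad\mu(i)=\min\bigl(s^0(i-3l/2),m-1\bigr).
$$
For $i,j\ge0$ and $t=i-j$ define
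$$
\delta(i,j)=\begin{cases}
s^t(j+\nu_t-l),&\text{if $0\le t\le l$},\\
\max(\lambda(j),\delta(i,i)),&\text{if $t<0$},\\
\max(\mu(i),\delta(j+l,j)),&\text{if $t>l$}.
\end{cases}
$$
By~\eqref{equation:interlacing}, the function $\delta$ is weakly increasing in both arguments. We have $\delta(0,j)=\lambda(j)$ and $\delta(i,0)=\mu(i)$. For $t<0$ the value $\delta(i,j)$ is either $\lambda(j)$ or $m$, and for $t>l$ it is either $\mu(i)$ or $m$. The bound on $a$ and $b$ guarantees that $\lambda(a-1)=\mu(b-1)=m-1$. It also guarantees that the rectangle $0\le i<b$, $0\le j<a$ contains all the points with $0\le t\le l$ and $0<\delta(i,j)<m$.

We define $H$ by prescribing the dimension of the ideal in the part~\eqref{equation:parts}. It is zero for $k<m-2$, it is $\min(\mu(i),\lambda(j))$ for $k=m-2$, it is $\delta(i,j)$ for $k=m-1$, and it is $k+1$ for $k\ge m$. A graded subspace with these dimensions is given by subspaces $B_{ij}\subset U$ and $A_{ij}\subset V$, for $k=m-2$ and $k=m-1$ respectively. It is an ideal exactly when both arrays are weakly increasing and
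\begin{equation}\label{equation:gluing}
uB_{b-1,j}\subset A_{0j},\qquad vB_{i,a-1}\subset A_{i0}.
\end{equation}
The two sides of each inclusion in~\eqref{equation:gluing} have the same dimension.

If $B_{ij}$ and $B_{i'j'}$ have the same dimension, then they are both equal to $B_{\min(i,i'),\min(j,j')}$. Hence an increasing array $B$ is the same thing as one flag $(B_k)_{k\in S^0}$ in $U$, with $B_{m-1}=U$.

Now take an increasing array $A$. For $0\le t\le l$ the spaces on the diagonal $i-j=t$ form a flag $F^t$ of type $S^t$. By~\eqref{equation:interlacing}, the inclusions between two adjacent diagonals say precisely that the shorter flag is a part of the longer one. So $(F^0,\ldots,F^l)$ is a chain. For $j\le l+|S^0|$ we have $A_{0j}=A_{jj}$, and for larger $j$ the space $A_{0j}$ remains equal to $F^0_{m-1}$. It follows that $A_{ij}=F^0_{\delta(i,j)}$ for $t<0$. In the same way, $A_{ij}=F^l_{\delta(i,j)}$ for $t>l$. Conversely, these formulas turn any chain into an increasing array.

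Finally, \eqref{equation:gluing} says that $F^0_k=uB_k$ and $F^l_k=vB_k$ for all $k\in S^0$. These are the equations of $X_\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{theorem:knots}}\label{section:knots}

\subsection{The divisors}
Let $X=X_{\Gamma_\emptyset}$. This web has $l=2c$ steps, so Proposition~\ref{proposition:realization} identifies $X$ with a variety $(\C^2)^{[n]}_{a,b}(H)$. A chain for $\Gamma_\emptyset$ is a sequence of complete flags $\Phi^r=F^{2r}$, $0\le r\le c$, where $\Phi^r$ and $\Phi^{r-1}$ can differ only in dimension $i_r$.

Let $(i,j)$ be the point with $i-j=2r-1$ and $j+\nu_{2r-1}-l=i_r$. In the notation of Proposition~\ref{proposition:realization},
$$
A_{ij}=\Phi^r_{i_r+1},\qquad A_{i-1,j}=\Phi^{r-1}_{i_r},\qquad A_{i,j-1}=\Phi^r_{i_r}.
$$
Put $g_r=ia+jb+(m-1)ab$. The ideal has a generator of degree $g_r$ exactly when $A_{i-1,j}+A_{i,j-1}\ne A_{ij}$. Therefore
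$$
D_r=\{\Phi^{r-1}=\Phi^r\},\qquad D_J:=\bigcap_{r\in J}D_r=X_{\Gamma_J}.
$$

The variety $Z$ is now a tower of $c$ bundles with fiber $\bP^1$ over the flag variety of $E$, and the equation $\Phi^{r-1}=\Phi^r$ defines a section of the $r$-th bundle. These equations thus define smooth $\mathsf P$-invariant divisors with simple normal crossings on $Z$ and on $\widetilde X$. By Lemma~\ref{lemma:open}, the same is true for the divisors $D_r$ on $X$. Moreover, $D_r$ is the zero divisor of the natural map of line bundles
$$
\Phi^{r-1}_{i_r}/\Phi^{r-1}_{i_r-1}\to\Phi^r_{i_r+1}/\Phi^r_{i_r},
$$
so its class is $\kappa(x^r_{i_r+1}-x^{r-1}_{i_r})$.

By Proposition~\ref{proposition:ring}, we have $H^*(D_J,\Z)=\mS_0(\Gamma_J)$. Let $\iota\colon D_{J\cup r}\to D_J$ be the inclusion. The edge bundles of $\Gamma_J$ with label $1$ restrict to the corresponding edge bundles of $\Gamma_{J\cup r}$, so $\iota^*$ is the unzip map. It is surjective, and $\iota_*\iota^*\alpha=[D_r]\alpha$. Hence the Gysin map $\iota_*$ is the zip map.

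If $X$ were empty, the whole cube would vanish, contradicting $\Delta_K\ne0$. So $X$ is a component, and $\dim X=c-m+1$ by Lemma~\ref{lemma:open}.

\subsection{The weight spectral sequence}
The cohomology of the pair $(X\setminus D_-,D_+\setminus D_-)$ is the hypercohomology of the complex
$$
\Q_X\to\bigoplus_{\epsilon_r=1}\Q_{D_r}\to\bigoplus_{\substack{r<r'\\\epsilon_r=\epsilon_{r'}=1}}\Q_{D_r\cap D_{r'}}\to\cdots
$$
restricted to $X\setminus D_-$. Each term is supported on a smooth projective variety that meets $D_-$ in a normal crossing divisor. In this situation Deligne's theory (\cite[3.2]{Deligne2}, \cite[8.1]{Deligne3}) provides a spectral sequence
$$
E_1^{h,w}=\bigoplus_{|J_+|-|J_-|=h}H^{w-2|J_-|}(D_J,\Q)\ \Longrightarrow\ H^{h+w}(X\setminus D_-,D_+\setminus D_-;\Q).
$$
Its first differential is the signed sum of the restriction maps that add an element to $J_+$ and the Gysin maps that remove an element from $J_-$. It degenerates at $E_2$, and $E_2^{h,w}=\gr^W_wH^{h+w}$.

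By the previous subsection, $E_1^{h,w}=0$ for odd $w$, and $(E_1^{*,2p},d_1)$ is the part of degree $p$ of the total complex from Section~\ref{subsection:homology}. The choice of signs does not matter, because any two sign assignments that make the faces of a cube anticommute give isomorphic complexes. Hence $E_2^{h,2p}\cong H^{h,p}_{\gl_0}(\beta)$, and the theorem is proved.

\subsection{Proof of Corollary \ref{corollary:knots}}
(1) By Proposition~\ref{proposition:realization}, every nonempty $D_J$ is a component of a quasihomogeneous Hilbert scheme. It therefore has a decomposition into affine cells (see Section~\ref{section:class}), and $[D_J]=\sum_p\bL^p\dim H^{2p}(D_J,\Q)$. For a positive braid, the class $[X^\circ]=\sum_J(-1)^{|J|}[D_J]$ is then the graded Euler characteristic of the cube.

(2) Over $\Q$ there are spectral sequences from the reduced triply graded homology to $H_{\gl_0}$ \cite{RW} and from $H_{\gl_0}$ to $\widehat{HFK}$ \cite{BPRW}.

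(3) Changing the signs $\epsilon_r$ affects neither $X$ nor the divisors $D_r$. Hence $H_{\gl_0}(\beta^-)=\gr^WH^*(X^\circ,\Q)$. Let $j\colon X^\circ\to X\setminus D_-$ be the inclusion. The cohomology of our pair is $H^*(X\setminus D_-,j_!\Q)$, and the isomorphism $Rj_*\Q\otimes j_!\Q\cong j_!\Q$ makes it a module over $H^*(X^\circ,\Q)$. This isomorphism holds for complexes of mixed Hodge modules~\cite{Saito}, so the product respects the weights.

\begin{example}
Take $(a,b)=(2,3)$ and $H=(1,0,1,1,1,1,2,1,1,1,1,0,1)$, as in~\cite{Buryak}, and let $m=3$. An ideal in this component is determined by
$$
I_8=x\ell_1,\qquad I_9=y\ell_2,\qquad I_{12}=\Pi,
$$
where $\ell_1,\ell_2\subset U$ are lines and $\Pi\subset V$ is a plane containing $u\ell_1$ and $v\ell_2$. The chain of flags
$$
(u\ell_2,uU),\quad(u\ell_1,uU),\quad(u\ell_1,\Pi),\quad(v\ell_2,\Pi),\quad(v\ell_2,vU)
$$
identifies the component with the variety $X$ of the braid $\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$. The degrees $g_r$ are $11,15,12,14$. The surface $X$ is the blow-up of $\bP^1\times\bP^1$ at a point, and $D_1,\ldots,D_4$ form a cycle of rational curves. The graded Euler characteristic of the cube is
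$$
(1+3q+q^2)-2(1+q)-2q(1+q)+4q=-1+3q-q^2,
$$
the Alexander polynomial of the figure-eight knot.
\end{example}

\section{Proof of Theorem \ref{theorem:class}}\label{section:class}

The torus $(\C^*)^2$ acts on the component, and its fixed points correspond to Young diagrams. For a box $s$ of a diagram, let $\alpha(s)$ be the number of boxes above it and $\ell(s)$ the number of boxes to its right. By~\cite{ES1}, the tangent weights of $(\C^2)^{[n]}$ at the fixed point are
$$
(\ell(s)+1,-\alpha(s))\quad\text{and}\quad(-\ell(s),\alpha(s)+1).
$$
The weights tangent to the component are those proportional to $(b,-a)$. The factor of proportionality is positive for the first kind and negative for the second. Hence, in one of the two Bia\l ynicki-Birula decompositions~\cite{BB}, the cell of a diagram has dimension
\begin{equation}\label{equation:cell}
|\{s\mid a(\ell(s)+1)=b\,\alpha(s)\}|.
\end{equation}

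Following~\cite{LW}, we walk along the boundary of the diagram from $(0,N/b)$ to $(N/a,0)$ by steps to the right ($\mathsf R$) and down ($\mathsf D$). Give the lattice point $(i,j)$ the degree $ia+jb$. By the choice of $N$, all points of the walk other than its ends have degree less than $N$. For $i<N$, the steps $\mathsf R$ that start in degree $i$ correspond to the monomials of $I_i$ that are not in $yI$. The steps $\mathsf D$ that start in degree $i$ correspond to the monomials of $I_{i-b}$ that are not in $xI$. So there are $p_i$ steps of the first kind and $r_i$ of the second.

Consider the directed multigraph on $\{0,\ldots,N\}$ with $p_i$ edges $i\to i+a$ and $r_i$ edges $i\to i-b$ for each $i<N$, and one edge $N\to N-b$. Our walk is an Eulerian tour of this graph that starts at $N$, where parallel edges are not distinguished. Conversely, any such tour gives a lattice path with the same ends. This path bounds a diagram whose boxes have degrees less than $N$. The numbers $p_i$ determine the numbers $e_i$ for $i<N$, so this diagram has the Hilbert function $H$.

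For a tour, let $w_i$ be the word in $\mathsf R,\mathsf D$ that records the successive exits from the vertex $i<N$. By the bijection in the BEST theorem \cite[\S5.6]{Stanley}, a collection of words with the prescribed numbers of letters comes from a unique tour exactly when the last letters of the nonempty words form a tree oriented towards $N$.

The boxes of the diagram correspond to the pairs formed by a step $\mathsf R$ and a later step $\mathsf D$. For a box $s=(i,j)$ these steps start at $(i,j+\alpha(s)+1)$ and $(i+\ell(s)+1,j+1)$. The two points have the same degree exactly when $a(\ell(s)+1)=b\,\alpha(s)$. Thus~\eqref{equation:cell} equals $\sum_i\operatorname{inv}(w_i)$, where $\operatorname{inv}$ counts the pairs in which $\mathsf R$ precedes $\mathsf D$.

The sum of $\bL^{\operatorname{inv}(w_i)}$ over the words that end in $\mathsf R$ is $G(p_i-1,r_i)$. Over the words that end in $\mathsf D$ it is $\bL^{p_i}G(p_i,r_i-1)$. Therefore the class of the component is the sum over the trees oriented towards $N$, with these weights on the edges $i\to i+a$ and $i\to i-b$. If $p_i+r_i>0$, the two weights add up to $G(p_i,r_i)$. If $p_i=r_i=0$, the vertex $i$ is isolated and the $i$-th row of $M$ is a unit vector. By the matrix-tree theorem \cite[\S5.6]{Stanley}, the sum over the trees is $\det M$. This proves the theorem.

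\end{document}
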